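# An elementary proof of the one-clump theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnamoorthy proved that a correspondence of curves without a core has at most one étale clump. His proof uses Picard schemes and the duality of abelian varieties. We prove the same theorem, over an arbitrary field, from Riemann–Roch for curves and basic properties of divisors and norms.

## 1. Introduction

A *curve* over a field $k$ is a smooth, geometrically integral variety of dimension one, not necessarily projective. A *correspondence* is a diagram of curves
$$X\xleftarrow{\ f\ }Z\xrightarrow{\ g\ }Y$$
with $f$ and $g$ finite and generically separable. It *has a core* if the subfield $k(X)\cap k(Y)$ of $k(Z)$ contains an element transcendental over $k$. A *clump* is a nonempty finite set $S\subset Z(\bar k)$ with
$$f^{-1}(f(S))=S=g^{-1}(g(S)).$$
The clump is *étale* if $f$ and $g$ are étale at every point of $S$.

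**Theorem 1** (Krishnamoorthy [K, Theorem 9.6]). *Over any field, a correspondence of curves without a core has at most one étale clump.*

### Previous work

Hallouin and Perret [HP, Theorem 19] proved the first result of this kind, for irreducible recursive towers over finite fields. They used intersection theory and spectral graph theory. Bellaïche [B] studied the related problem for self-correspondences. His argument by Riemann–Roch and trace operators produces an invariant function from three finite étale invariant sets, in characteristic zero.

To my knowledge, the only previous proof of Theorem 1 in full generality is the one in [K]. Two étale clumps give a nonzero divisor of degree zero on $Z$ that is pulled back from both $X$ and $Y$. If its class is torsion, as it always is over $\overline{\mathbb F}_p$, a core is easy to construct. The difficulty is the non-torsion case.

To exclude that case, [K, Lemma 8.9] shows that the kernel of $\mathrm{Pic}^0X\times \mathrm{Pic}^0Y\to \mathrm{Pic}^0Z$ is a finite group scheme when there is no core. This uses the existence of Picard schemes, the structure of subgroup schemes of abelian varieties, dual abelian varieties, and Picard–Albanese duality.

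### What is new

The contribution of this note is a proof that uses no algebraic groups and does not separate the torsion and non-torsion cases. It is given completely in Sections 2 and 3, and it uses no result of [K].

The idea is as follows. By Riemann–Roch, a path of any length in the graph of the correspondence can be replaced by a fixed number of points of $Z$. Hence an entire orbit lies in the projection of a single algebraic set. The divisor coming from the two clumps forces that projection to be finite.

Besides Riemann–Roch, we use two standard properties of the norm $N_f$ of a finite map of projective curves over an algebraically closed field:
$$\operatorname{div}N_fh=f_*\operatorname{div}h,\qquad (N_fh)(s)=\prod_{f(z)=s}h(z)^{e_z}.\tag{N}$$
In the second formula, $h$ is regular on the fibre over $s$, and $e_z$ is the ramification index.

The degree-zero divisor and the graph come from [K]. Reducing divisors by functions equal to $1$ on a finite set is Rosenlicht's device [S, Chapter V]. Lemma 3 is a form of the seesaw principle. Lemma 4 is a classical argument with symmetric functions; compare [K, Proposition 5.10].

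## 2. A common divisor of degree zero makes all orbits finite

Let $F\supset k$ be algebraically closed. The *graph* of the correspondence over $F$ has vertex set $X(F)\sqcup Y(F)$, and each $z\in Z(F)$ is an edge joining $f(z)$ to $g(z)$. The *orbit* of $x_0\in X(F)$ is the set of points of $X(F)$ joined to $x_0$ by a path.

In this section all curves are projective over $F$. We write $L(A)$ for the Riemann–Roch space of a divisor $A$. "Almost all" means all but finitely many.

**Proposition 2.** *Suppose that a nonzero divisor $D$ of degree zero on $Z$ has the form $D=f^*D_X=g^*D_Y$. Then every orbit is finite.*

We need one observation about the zeros of a moving function.

**Lemma 3.** *Let $\Delta$ be a divisor of degree zero on a curve $X$, and let $x_0\notin\operatorname{supp}\Delta$. Let $B$ be a curve, let $p_1,\dots,p_m:B\to X$ be morphisms, and let $b\mapsto u_b$ be a rational map from $B$ to the vector space $L(mx_0)$. Suppose that for almost all $b$,*
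$$\operatorname{div}u_b=p_1(b)+\dots+p_m(b)-mx_0,\qquad u_b=1\ \text{ on }\operatorname{supp}\Delta .$$
*Then $\sum_i p_i^*\Delta=0$ as a divisor on $B$.*

*Proof.* View $u$ as a rational function on the smooth surface $B\times X$, and put
$$G=\sum_i\operatorname{graph}(p_i)-m\,(B\times\{x_0\})-\operatorname{div}u .$$
This divisor restricts to zero on almost all fibres $\{b\}\times X$. Its distinct components meet in only finitely many points, so they cannot cancel on a general fibre. Thus all its components are fibres: $G=C\times X$ for a divisor $C$ on $B$.

Let $s\in\operatorname{supp}\Delta$. No $p_i$ is the constant map to $s$, since $u_b(s)\neq0$. On $B\times\{s\}$ the function $u$ is the constant $1$, so restricting $G$ to this curve gives
$$\sum_i p_i^*(s)=C .$$
The right side does not depend on $s$. Hence $\sum_ip_i^*\Delta=(\deg\Delta)\,C=0$. ∎

*Proof of Proposition 2.* The divisors $D_X$ and $D_Y$ are nonzero and have degree zero. Let $\Sigma,\Sigma_X,\Sigma_Y$ be the supports of $D,D_X,D_Y$. Since $\Sigma=f^{-1}(\Sigma_X)=g^{-1}(\Sigma_Y)$, these finite sets form a union of connected components of the graph. It therefore suffices to treat the orbit $O$ of a point $x_0\notin\Sigma_X$.

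Choose $z_0\in f^{-1}(x_0)$, and put
$$y_0=g(z_0),\qquad n=2\operatorname{genus}(Z)+|\Sigma| .$$

**Step 1: replace each path by $n$ points.** Let $x\in O$, and let $e_1,\dots,e_{2r}$ be the edges of a path from $x$ to $x_0$. The alternating sum $E=\sum_j(-1)^je_j$ is a divisor of degree zero on $Z$, supported away from $\Sigma$. Its images telescope:
$$f_*E=x_0-x,\qquad g_*E=0 .$$

Put $A=E+nz_0$, and view $\Sigma$ as a reduced divisor. Since $\deg(A-\Sigma)=2\operatorname{genus}(Z)$, Riemann–Roch gives
$$\dim L(A)-\dim L(A-\Sigma)=|\Sigma|.$$
So evaluation $L(A)\to F^{\Sigma}$ is onto. Choose $h\in L(A)$ equal to $1$ on $\Sigma$, and write
$$\operatorname{div}h=z_1+\dots+z_n-E-nz_0 .$$
By (N), the norms $u=N_fh$ and $v=N_gh$ satisfy
$$\operatorname{div}u=x+\sum_{i=1}^nf(z_i)-(n+1)x_0,\qquad u=1\ \text{ on }\Sigma_X,\tag{1}$$
$$\operatorname{div}v=\sum_{i=1}^ng(z_i)-ny_0,\qquad v=1\ \text{ on }\Sigma_Y.\tag{2}$$

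**Step 2: only finitely many $x$ occur in solutions of (1) and (2).** Let $V$ be the set of all solutions
$$(x,z_1,\dots,z_n,u,v)\in X\times Z^n\times L((n+1)x_0)\times L(ny_0).$$
This set is Zariski closed. Indeed, the conditions on $\Sigma_X$ and $\Sigma_Y$ are affine-linear and force $u,v\ne0$. By comparing degrees, the remaining condition in (1) says that $u$, as a section of $\mathcal O((n+1)x_0)$, restricts to zero on the divisor $x+\sum f(z_i)$. These divisors form a finite flat family over $X\times Z^n$, so this is the vanishing of a section of a vector bundle. The same applies to (2).

Suppose that the projection $x:V\to X$ has infinite image. Then $V$ contains an irreducible one-dimensional subvariety on which $x$ is nonconstant: take the closure of a closed point of the generic fibre. Let $B$ be its smooth projective model. The coordinates give morphisms $x:B\to X$ and $z_i:B\to Z$, and rational maps $b\mapsto u_b$ and $b\mapsto v_b$.

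Apply Lemma 3 to (1) with $\Delta=D_X$, and to (2) with $\Delta=D_Y$. Since $f^*D_X=D=g^*D_Y$, we get
$$x^*D_X+\sum_{i=1}^nz_i^*D=0,\qquad \sum_{i=1}^nz_i^*D=0 .$$
Hence $x^*D_X=0$. This is impossible, because $x:B\to X$ is surjective and $D_X\neq0$.

So the image of $V$ in $X$ is finite. By Step 1 it contains $O$. ∎

## 3. Proof of Theorem 1

Now let $X\leftarrow Z\to Y$ be any correspondence over any field $k$. Let $\Omega$ be an algebraic closure of $k(Z)$, and take $\bar k\subset\Omega$.

**Lemma 4.** *If every orbit in $X(\Omega)$ is finite, then the correspondence has a core.*

*Proof.* The inclusion $k(Z)\subset\Omega$ is an edge of the graph over $\Omega$. Its endpoints $x_0$ and $y_0$ are the inclusions of $k(X)$ and $k(Y)$. Let $O$ be the orbit of $x_0$. Since $f$ and $g$ are finite, every $x\in O$ lies over the generic point of $X$. Choose $t\in k(X)$ transcendental over $k$, and form
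$$P(\lambda)=\prod_{x\in O}\bigl(\lambda-t(x)\bigr)\in\Omega[\lambda].$$
As $t(x_0)=t$ is a root, some coefficient $c$ of $P$ is transcendental over $k$.

The groups $\operatorname{Aut}(\Omega/k(X))$ and $\operatorname{Aut}(\Omega/k(Y))$ act on the graph and fix $x_0$ and $y_0$ respectively. Both therefore permute $O$ and fix $c$. Thus $c$ is purely inseparable over both $k(X)$ and $k(Y)$. In characteristic zero, $c$ lies in $k(X)\cap k(Y)$. In characteristic $p$, some power $c^{p^r}$ does. ∎

*Proof of Theorem 1.* Suppose that $S\ne T$ are étale clumps. Extend scalars to $\Omega$ and pass to the smooth projective completions. Because $f$ and $g$ are finite, no added point of $Z$ lies over an original point of $X$ or $Y$. So $S$ and $T$ are still étale clumps.

View finite sets as reduced divisors. The étale clump condition says that $S=f^*(f(S))=g^*(g(S))$, and likewise for $T$. Hence
$$D=|T|\cdot S-|S|\cdot T$$
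is pulled back from both $X$ and $Y$. It has degree zero, and it is nonzero because $S\neq T$.

By Proposition 2, all orbits of the completed correspondence over $\Omega$ are finite. The same is then true of the original correspondence, which has a core by Lemma 4. ∎

## 4. Two complements

Neither is needed for Theorem 1.

### 4.1. A one-paragraph version using generalized Jacobians

With Rosenlicht's generalized Jacobians, Lemma 3 and Steps 1 and 2 compress to a paragraph, which still uses no duality.

Keep the notation of Proposition 2. Let $J_X$ be the group of degree-zero divisors supported away from $\Sigma_X$, modulo divisors of functions equal to $1$ on $\Sigma_X$. By [S, Chapter V], it is an algebraic group, an extension of the Jacobian of $X$ by the torus $\mathbb T_X=(F^\times)^{\Sigma_X}/F^\times$. The map $x\mapsto x-x_0$ is a morphism $X\setminus\Sigma_X\to J_X$. Define $J_Y,\mathbb T_Y$ and $J_Z,\mathbb T_Z$ likewise. Pushforward gives a homomorphism of algebraic groups $\varphi=(f_*,g_*):J_Z\to J_X\times J_Y$, which is given by norms on the tori.

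The closed subgroup $\varphi(J_Z)$ contains $(x-x_0,0)$ for every $x\in O$, by the alternating sum along a path. If $O$ is infinite, this subgroup therefore contains $J_X\times0$. The quotient $\varphi(J_Z)/\varphi(\mathbb T_Z)$ is complete, so the torus $\mathbb T_X\times0$ lies in $\varphi(\mathbb T_Z)$. But the character $(D_X,-D_Y)$ of $\mathbb T_X\times\mathbb T_Y$ is trivial on $\varphi(\mathbb T_Z)$ and nontrivial on $\mathbb T_X\times0$. Hence $O$ is finite.

### 4.2. The companion statement in characteristic zero

The Picard scheme is also used in [K, Corollary 9.2] to prove the following:

*In characteristic zero, an étale correspondence of projective curves without a core has no clump.*

Here "étale" means that $f$ and $g$ are étale everywhere. This statement does not need the Picard scheme either. We record the standard discreteness argument, for which no novelty is claimed.

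*Proof.* Suppose that $S$ is a clump. By Lemma 4, it suffices to show that the orbit of any point of $X(\Omega)$ is finite. The correspondence, the clump and this point are defined over a countable algebraically closed field, which embeds in $\mathbb C$. Orbits do not change under extension of algebraically closed fields, so we may work over $\mathbb C$.

The three curves have a common universal cover $U$, with deck groups $\Gamma_Z\subset\Gamma_X\cap\Gamma_Y$. If $U$ is the sphere, then $f$ and $g$ are isomorphisms and the orbits are points. Otherwise $\Gamma=\langle\Gamma_X,\Gamma_Y\rangle$ acts on the Euclidean or hyperbolic plane $U$ by orientation-preserving isometries. It preserves the preimage $\widetilde S$ of $S$, which is an infinite closed discrete set.

The stabilizer in $\Gamma$ of a point $s\in\widetilde S$ consists of rotations. It acts freely on the finitely many points of $\widetilde S\setminus\{s\}$ nearest to $s$, so it is finite. Since $\Gamma_Z$ has finitely many orbits on $\widetilde S$, the index $[\Gamma:\Gamma_Z]$ is finite. The edges of a connected component of the graph lie in the image in $Z$ of a single $\Gamma$-orbit, so there are at most $[\Gamma:\Gamma_Z]$ of them. ∎

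## References

[B] J. Bellaïche, *On self-correspondences on curves*, Algebra & Number Theory **17** (2023); arXiv:2004.09689.

[HP] E. Hallouin and M. Perret, *Recursive towers of curves over finite fields using graph theory*, Moscow Mathematical Journal **14** (2014); arXiv:1212.3465.

[K] R. Krishnamoorthy, *Correspondences without a core*, Algebra & Number Theory **12** (2018), no. 5, 1173–1214; arXiv:1704.00335. Numbering follows the arXiv version of April 2017.

[S] J.-P. Serre, *Algebraic Groups and Class Fields*, Graduate Texts in Mathematics 117, Springer, 1988.
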